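# A short proof of the complete hyperbolicity of hard ball systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, self-contained proof that $N\ge2$ elastic hard balls on a flat torus of dimension $\nu\ge2$ have nonzero relevant Lyapunov exponents almost everywhere. No masses or sizes are excluded. The proof follows the manifold of velocities produced by an initially flat wave front. A collision that fails to raise the dimension of this manifold makes it locally invariant under a group of rotations. One Lie bracket shows that these invariances merge until the manifold is open in the velocity sphere.

## 1. Introduction

Sinai's form of the Boltzmann hypothesis [Sin(1963)] asserts that hard balls on a torus move ergodically once the trivial integrals are fixed. The known approaches to it all pass through hyperbolicity. For two balls the associated billiard is dispersing, and every collision contributes expansion in all directions transversal to the motion; see [Sin(1970)] and [S-Ch(1987)]. For three or more balls the scatterers are cylinders, and one must show that the expansion spreads to all degrees of freedom. This was done for three and four balls in [K-S-Sz(1991)] and [K-S-Sz(1992)], and for $N\le\nu$ in [Sim(1992)].

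Simányi and Szász [S-Sz(1999)] were the first to treat all $N$ and $\nu$. Their theorem leaves out a countable union of proper analytic submanifolds in the space of masses and torus sizes. Simányi [Sim(2002)] removed this exception by a geometric argument valid for a large class of cylindric billiards, and his is the simplest earlier proof known to us. The later work on ergodicity is surveyed in [Sim(2015)].

The purpose of this paper is to *prove complete hyperbolicity, for all values of the parameters, by elementary differential geometry*. We begin with the model.

Balls of masses $m_1,\dots,m_N>0$ and radius $r>0$ move uniformly in $\mathbb T^\nu_L=\mathbb R^\nu/L\cdot\mathbb Z^\nu$ and collide elastically. We set the total momentum to zero, so that the compound velocity lies in the Euclidean space
$$
\mathcal Z=\Big\{w\in(\mathbb R^\nu)^N:\ \sum_i m_iw_i=0\Big\},\qquad \langle w,w'\rangle=\sum_i m_i\,w_i\cdot w_i',
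$$
of dimension $d=\nu(N-1)$. Factoring $(\mathbb T_L^\nu)^N$ by the uniform translations gives a flat torus $\mathbb T$ with universal cover $\mathcal Z$. The configuration space is the compact set
$$
\mathbf Q=\{q\in\mathbb T:\ \operatorname{dist}(q_i,q_j)\ge2r\ \text{ for } i\ne j\},
$$
and we assume that its interior is not empty. At energy $1/2$ the phase space is $\mathbf M=\mathbf Q\times\mathbb S^{d-1}$, where $\mathbb S^{d-1}$ is the unit sphere of $\mathcal Z$. We write $S^t$ for the flow and $\mu$ for the normalized Liouville measure. One Lyapunov exponent, that of the flow direction, is zero. The other $2d-2$ are called *relevant*.

**MAIN THEOREM.** *Let $N\ge2$ and $\nu\ge2$, and let $m_1,\dots,m_N,L,r$ be any positive numbers for which $\operatorname{Int}\mathbf Q\ne\emptyset$. At $\mu$-almost every point, $d-1$ of the relevant Lyapunov exponents of $(\mathbf M,\{S^t\},\mu)$ are positive and $d-1$ are negative.*

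*Note* 1. This contains the Main Theorem of [S-Sz(1999)], with an empty set of exceptional parameters. The statement is essentially the hard ball case of [Sim(2002)]. Our contribution is the proof.

*Note* 2. Besides calculus and linear algebra, we use only the ergodic theorems of Birkhoff and Oseledets and two textbook facts about the Liouville measure, stated in Section 2.

We keep the customary division of the problem into two parts:

(1) almost every trajectory with a rich collision sequence is sufficient;

(2) almost every trajectory has a rich collision sequence.

Part (1) carries most of the difficulty. In [S-Sz(1999)] it is obtained by complexifying the dynamics and inducting on $N$, with one mass set to zero. The proof in [Sim(2002)] passes to a larger space of paths, in which each cylinder met by the trajectory can be translated independently. It compares typical dimensions in that space with those for fixed cylinders, and it relies on results of [S-Sz(2000)] about positive subspaces and transitive group actions. The argument below stays with the given billiard and varies only the initial position. It needs no auxiliary system, no induction on $N$ and no criterion for transitivity. Part (2) will follow in a few lines from Galilean invariance.

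Several ingredients are borrowed. The calculus of wave fronts, and the passage from sufficiency to nonzero exponents, go back to [Sin(1970)] and [S-Ch(1987)]; see also [W(1985)]. The positive subspace of a flat front, its typical dimension, and the rotation groups attached to the cylinders are central in [S-Sz(2000)] and [Sim(2002)]. Our Lemma 3.3 is a local relative of the theorem of [S-Sz(2000)] that the absence of an orthogonal splitting implies transitivity. For part (2) we vary the relative drift of two groups of balls, as in Theorem 5.1 of [S-Sz(1999)], but we conclude by Mautner's argument [M(1957)]. The step that we believe to be new is to apply the rotations to the *manifold* of outgoing velocities (Lemmas 3.3 and 4.3).

Section 2 collects the prerequisites. Section 3 proves a lemma on submanifolds of Euclidean space, from which Section 4 derives part (1). Section 5 settles part (2) and proves the Main Theorem. Section 6 contains some remarks.

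## 2. Prerequisites

### Hard balls as a billiard

For a set $C\subset\{1,\dots,N\}$ with at least two elements, put
$$
\mathcal Z_C=\{w\in\mathcal Z:\ w_i=0\text{ for } i\notin C\}.
$$
Its dimension is $\nu(|C|-1)\ge2$. These subspaces have the following properties:
$$
\begin{aligned}
C\cap C'=\emptyset\ &\Longrightarrow\ \mathcal Z_C\perp\mathcal Z_{C'};\\
C\cap C'\neq\emptyset\ &\Longrightarrow\ \mathcal Z_C\not\perp\mathcal Z_{C'}\ \text{ and }\ \mathcal Z_C+\mathcal Z_{C'}=\mathcal Z_{C\cup C'}.
\end{aligned}\tag{2.1}
$$
The first is clear. For the second, given $e\in\mathbb R^\nu$ and $i\ne j$, let $e^{ij}\in\mathcal Z$ have $i$-th component $e/m_i$, $j$-th component $-e/m_j$, and all other components zero. For any fixed $i\in C$, the vectors $e^{ij}$ with $j\in C\setminus\{i\}$ span $\mathcal Z_C$. Moreover $\langle e^{ij},e^{ij'}\rangle\ge|e|^2/m_i$. It remains to choose $i\in C\cap C'$.

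We write $P_E$ for the orthogonal projection onto a subspace $E$, and $P_\sigma$ for the projection onto $\mathcal Z_\sigma$, where $\sigma=\{i,j\}$. Since $\langle w,e^{ij}\rangle=(w_i-w_j)\cdot e$, we have $\|P_\sigma w\|^2=\frac{m_im_j}{m_i+m_j}|w_i-w_j|^2$. Hence, in the cover $\mathcal Z$, the configurations in which balls $i$ and $j$ overlap form a locally finite union of cylinders
$$
\{q:\ \|P_\sigma(q-c)\|<\rho_\sigma\},\qquad \rho_\sigma=2r\sqrt{\tfrac{m_im_j}{m_i+m_j}}.\tag{2.2}
$$
The outer unit normal $n=P_\sigma(q-c)/\rho_\sigma\in\mathcal Z_\sigma$ equals $e^{ij}$ for some $e$ along the line of centers. An elastic collision changes the compound velocity $v$ by a multiple of $n$ and preserves its norm. It is therefore the reflection $Rv=v-2\langle v,n\rangle n$. At the moment of a collision we use the outgoing velocity.

A trajectory, or any of its points, is *nonsingular* if every contact with a cylinder is nontangential and involves only that cylinder, and the collision times do not accumulate. We use two standard facts; see Chapter 6 of [C-F-S(1982)].

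(F1) Almost every point is nonsingular, and $S^t$ preserves $\mu$.

(F2) Let $f\ge0$ be a measurable function of the point of impact and the incoming velocity. The $\mu$-mean of the sum of $f$ over the collisions in a unit time interval is a constant times $\int f\,|\langle v,n\rangle|$. This integral is taken over the incoming pairs in $\partial\mathbf Q\times\mathbb S^{d-1}$, with respect to the (finite) surface measure.

### The linearized flow

A free flight of duration $s$ acts on tangent vectors by $(\delta q,\delta v)\mapsto(\delta q+s\,\delta v,\delta v)$. The effect of a collision is also well known, and we include the computation.

**LEMMA 2.3.** *A nontangential collision of the pair $\sigma$, with incoming unit velocity $v$, acts by*
$$
(\delta q,\delta v)\mapsto\big(R\,\delta q,\ R(\delta v+K\delta q)\big).
$$
*Here $K$ is symmetric and positive semidefinite, $\operatorname{Im}K=\mathcal Z_\sigma\cap v^\perp$, and $\|K\|\le\mathrm{const}/|\langle v,n\rangle|$.*

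*Proof.* Put $Aw=w-\frac{\langle w,n\rangle}{\langle v,n\rangle}v$. The perturbation delays the impact by $\delta t=-\langle\delta q,n\rangle/\langle v,n\rangle$ and moves the point of impact by $A\delta q$. Thus $\delta n=P_\sigma A\delta q/\rho_\sigma$, which is orthogonal to $n$. After the collision,
$$
\begin{aligned}
\delta q^+&=\delta q+\delta t\,(v-Rv)=R\,\delta q,\\
\delta v^+&=R\,\delta v-2\langle v,\delta n\rangle n-2\langle v,n\rangle\delta n=R\big(\delta v-2\langle v,n\rangle A^*\delta n\big).
\end{aligned}
$$
As $\langle v,n\rangle<0$, this gives $K=2\rho_\sigma^{-1}|\langle v,n\rangle|\,A^*P_\sigma A$. Its kernel is $\ker P_\sigma A=\mathcal Z_\sigma^\perp+\mathbb Rv$, and its image is the orthocomplement of the kernel. Finally, $\|A\|\le2/|\langle v,n\rangle|$. □

It follows that $\sup_{|t|\le1}\log\|DS^t(x)\|$ is at most $1+\sum\log(1+\mathrm{const}/|\langle v,n\rangle|)$, the sum being over the collisions in $[-1,1]$. This is integrable by (F2). So the theorem of Oseledets [O(1968)] applies: at almost every $x$ the tangent space is a direct sum of subspaces, on each of which $t^{-1}\log\|DS^t(x)\xi\|$ tends to one Lyapunov exponent as $t\to\pm\infty$, for $\xi\neq0$.

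### Flat fronts and sufficiency

Let $x=(q,v)$ be nonsingular, with $q\in\operatorname{Int}\mathbf Q$. Denote by $t_1<t_2<\cdots$ its positive collision times, by $\sigma_k$ the colliding pairs, by $R_k$ the reflections, and by $V_k$ the compound velocity after the $k$-th collision, with $V_0=v$.

*We keep $v$ fixed and regard $V_k$ and $R_k$ as functions of the initial position.* By the implicit function theorem they are smooth near $q$, and $\sigma_1,\dots,\sigma_k$ are constant there. Put
$$
T_k=\operatorname{Im}DV_k(q)\subset V_k^\perp,\qquad d_k=\dim T_k\le d-1 .
$$

Define operators $B_t=B_t(x)$ on $\mathcal Z$, for $t\ge0$, by $B_0=0$ and the rules
$$
B\mapsto B(I+sB)^{-1}\ \text{ for a flight of duration } s,\qquad B\mapsto R(B+K)R\ \text{ at a collision}.\tag{2.4}
$$
Both rules preserve the class of symmetric positive semidefinite operators. They also preserve the order on this class, because $B(I+sB)^{-1}=s^{-1}\big(I-(I+sB)^{-1}\big)$.

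If $\delta v_0=0$, then Lemma 2.3 and induction give $\delta v_t=B_t\,\delta q_t$. The map $\delta q_0\mapsto\delta q_t$ is a product of operators $I+sB$ and $R$, so it is invertible. Hence $T_k=\operatorname{Im}B_t$ for $t$ between the $k$-th collision and the next. Since $\operatorname{Im}(B+K)=\operatorname{Im}B+\operatorname{Im}K$ for positive semidefinite operators, we obtain
$$
T_0=\{0\},\qquad T_k=R_k\big(T_{k-1}+(\mathcal Z_{\sigma_k}\cap V_{k-1}^\perp)\big).\tag{2.5}
$$
In particular, $d_k$ is nondecreasing in $k$.

*Definition* 2.6. The point $x$ is *sufficient* if $d_k=d-1$ for some $k$. In that case $B_t(x)$ is positive definite on the orthocomplement of the current velocity for all $t>t_k$.

*Definition* 2.7. A nonsingular point $x=(q,v)$ with $q\in\operatorname{Int}\mathbf Q$ is *typical* if, for each of its collisions, the corresponding map $V_k$ has constant rank in some neighbourhood of $q$.

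**LEMMA 2.8.** *Almost every point is typical.*

*Proof.* Fix $k$. The points of $\operatorname{Int}\mathbf Q\times\mathbb S^{d-1}$ whose forward trajectory has a $k$-th collision, and is nonsingular up to and including it, form an open set. On this set $V_k$ is a real analytic function of $(q,v)$. On each of its countably many components, the rank of $\partial V_k/\partial q$ attains its maximum outside the zero set of a nonzero analytic function, hence almost everywhere. The rank is locally constant wherever it is maximal. Now use (F1) and let $k$ vary. □

*Definition* 2.9. A finite sequence of pairs is *connected* if it is the edge list of a connected graph on $\{1,\dots,N\}$. It is *$p$-rich* if it can be cut into $p$ consecutive connected blocks.

## 3. Round submanifolds. The merging lemma

There is no dynamics in this section. For a subspace $E\subset\mathcal Z$ of dimension at least two, let $\mathfrak{so}(E)$ be the space of skew-symmetric operators on $\mathcal Z$ that vanish on $E^\perp$. Their images lie in $E$. If $P_Ey\neq0$, then
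$$
\{Xy:X\in\mathfrak{so}(E)\}=E\cap y^\perp,\qquad \operatorname{span}\{Xy,\,X^2y:X\in\mathfrak{so}(E)\}=E.\tag{3.1}
$$
Indeed, $Xy$ always lies in $E\cap y^\perp$. Conversely, let $p=P_Ey$ and $0\ne u\in E\cap y^\perp$. The operator $Xz=(\langle z,p\rangle u-\langle z,u\rangle p)/\|p\|^2$ satisfies $Xy=u$ and $X^2y=-\|u\|^2p/\|p\|^2$.

*Definition* 3.2. Let $Y$ be the germ of a smooth submanifold of $\mathcal Z$ at a point $y_0$. We call $Y$ *round along $E$* if $P_Ey_0\ne0$ and
$$
E\cap y^\perp\subset T_yY\qquad\text{for all } y\in Y\text{ near }y_0 .
$$

By (3.1), the inclusion says that the vector fields $y\mapsto Xy$, $X\in\mathfrak{so}(E)$, are tangent to $Y$. If $Y$ is round along $E$ and $R$ is orthogonal, then $RY$ is round along $RE$.

**LEMMA 3.3 (merging lemma).** *If $Y$ is round along $E$ and along $F$, and $E$ is not orthogonal to $F$, then $Y$ is round along $E+F$.*

*Proof.* Clearly $P_{E+F}\,y_0\neq0$. Represent the germ by a submanifold so small that, at all its points $y$, both inclusions hold and $P_Ey,P_Fy\ne0$. Throughout, $X$ ranges over $\mathfrak{so}(E)$ and $X'$ over $\mathfrak{so}(F)$.

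Let $w=w(y)$ be a continuous normal vector field on $Y$. It is orthogonal to $E\cap y^\perp$ and to $F\cap y^\perp$. So there are continuous functions $\alpha,\beta$ on $Y$ with
$$
P_Ew=\alpha P_Ey,\qquad P_Fw=\beta P_Fy.\tag{3.4}
$$
Consequently $Xw=\alpha Xy$ and $X'w=\beta X'y$. The Lie bracket of two fields tangent to $Y$ is tangent to $Y$. Therefore
$$
0=\langle(XX'-X'X)y,w\rangle=-\langle X'y,Xw\rangle+\langle Xy,X'w\rangle=(\beta-\alpha)\langle Xy,X'y\rangle.\tag{3.5}
$$

We claim that $\alpha\equiv\beta$. Otherwise $U=\{\alpha\ne\beta\}$ is a nonempty open subset of $Y$, on which $\langle Xy,X'y\rangle\equiv0$ for all $X,X'$. Differentiate this identity along the tangent field $Xy$. Since $X'$ is skew-symmetric, we get
$$
0=\langle X^2y,X'y\rangle+\langle Xy,X'Xy\rangle=\langle X^2y,X'y\rangle .
$$
By (3.1), $P_EX'y\equiv0$ on $U$. Differentiating this along the tangent field $X'y$ gives $P_EX'^2y\equiv0$. By (3.1) again, $P_EF=\{0\}$, contrary to the hypothesis. The claim is proved.

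Now (3.4) says that $w-\alpha y$ is orthogonal to $E+F$. Hence $w$ is orthogonal to $(E+F)\cap y^\perp$. Every normal vector of $Y$ is a value of a continuous normal field (project a constant vector onto the normal spaces). Therefore $(E+F)\cap y^\perp\subset T_yY$. □

## 4. Richness implies sufficiency

Part (1) of the strategy is settled by the following statement.

**KEY LEMMA 4.1.** *Let $x$ be typical, let $0\le k<l$, and suppose that the block $(\sigma_{k+1},\dots,\sigma_l)$ of its collision sequence is connected. Then $d_l>d_k$ or $d_l=d-1$.*

**COROLLARY 4.2.** *If $x$ is typical and $(\sigma_1,\dots,\sigma_l)$ is $(d-1)$-rich, then $d_l=d-1$. In particular, $x$ is sufficient.*

*Proof of the corollary.* Until the rank reaches $d-1$, each of the $d-1$ connected blocks raises it by at least one. □

The rest of the section proves the key lemma. Let $x=(q,v)$ and assume that $d_l=d_k$. Then $d_k=d_{k+1}=\dots=d_l$. Since $x$ is typical, all the maps $V_k,\dots,V_l$ have this same rank throughout a neighbourhood of $q$.

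By the constant rank theorem, each $V_j$ with $k\le j\le l$ is, near $q$, a submersion onto a submanifold of $\mathcal Z$ of dimension $d_k$. Let $Y_j$ be the germ of this submanifold at $V_j(q)$. As $q'$ ranges over a small neighbourhood of $q$, the points $V_j(q')$ fill a neighbourhood of $V_j(q)$ in $Y_j$. The tangent space of $Y_j$ at $V_j(q')$ is $T_j(q')=\operatorname{Im}DV_j(q')$.

### Collisions that do not raise the rank

**LEMMA 4.3.** *For $k<j\le l$:*

(a) *$Y_{j-1}$ is round along $\mathcal Z_{\sigma_j}$;*

(b) *$Y_j=R_j(q)\,Y_{j-1}$.*

*Proof.* (a) For $q'$ near $q$, the spaces $T_j(q')$ and $T_{j-1}(q')$ have equal dimensions. So (2.5), applied at $q'$, forces
$$
\mathcal Z_{\sigma_j}\cap V_{j-1}(q')^\perp\subset T_{j-1}(q').
$$
This is the inclusion required in Definition 3.2. Also $P_{\sigma_j}V_{j-1}(q)\neq0$, because the collision is not tangential.

(b) By (a), the fields $y\mapsto Xy$ with $X\in\mathfrak{so}(\mathcal Z_{\sigma_j})$ are tangent to $Y_{j-1}$. Integrating them, we see that $e^Xy\in Y_{j-1}$ whenever $X$ is small and $y\in Y_{j-1}$ is close to the base point.

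For $q'$ near $q$, the orthogonal map $R_j(q)R_j(q')$ is close to the identity and fixes $\mathcal Z_{\sigma_j}^\perp$ pointwise. It is therefore of the form $e^X$ with such a small $X$. Hence
$$
R_j(q)V_j(q')=R_j(q)R_j(q')\,V_{j-1}(q')\in Y_{j-1}.
$$
Thus $R_j(q)Y_j\subset Y_{j-1}$. These two germs have the same base point and the same dimension, so they coincide. Since $R_j(q)$ is an involution, (b) follows. □

### Proof of the key lemma

Consider the graph on $\{1,\dots,N\}$ with edges $\sigma_{k+1},\dots,\sigma_j$. Call the vertex set of a component with at least two vertices a *$j$-cluster*. We prove by induction on $j=k,\dots,l$ that
$$
Y_j\ \text{ is round along }\mathcal Z_C\ \text{ for every $j$-cluster } C.\tag{4.4}
$$

For $j=k$ there are no clusters. Suppose (4.4) holds for $j-1$. The pair $\sigma_j$ meets at most two $(j-1)$-clusters, and its union with those that it meets is a $j$-cluster $C^*$. The other clusters are unchanged and disjoint from $\sigma_j$.

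By Lemma 4.3(a), $Y_{j-1}$ is round along $\mathcal Z_{\sigma_j}$. By (2.1) and at most two applications of the merging lemma, it is round along $\mathcal Z_{C^*}$. So $Y_{j-1}$ is round along $\mathcal Z_C$ for every $j$-cluster $C$.

The normal vector of the reflection $R_j(q)$ lies in $\mathcal Z_{C^*}$ and is orthogonal to the spaces of the other clusters. Hence $R_j(q)$ maps each of these spaces $\mathcal Z_C$ onto itself. Lemma 4.3(b) now gives (4.4) for $j$.

Since the block is connected, $\{1,\dots,N\}$ is an $l$-cluster. Thus $Y_l$ is round along $\mathcal Z$. At the base point this means $V_l^\perp\subset T_l$, that is, $d_l=d-1$. □

## 5. Proof of the Main Theorem

We first settle part (2).

**THEOREM 5.1.** *Let $C$ be a nonempty proper subset of $\{1,\dots,N\}$. On almost every trajectory there are collisions between a ball in $C$ and a ball outside $C$ at arbitrarily large times.*

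*Proof.* It is convenient to allow all nonzero speeds. Rescaling the velocity only rescales time. So by (F1) the flow on $\mathbf Q\times\mathcal Z$ is defined almost everywhere and preserves the Haar measure $\lambda$ of the abelian group $G=\mathbb T\times\mathcal Z$.

Let $\Gamma$ be the set of nonsingular points $(q,v)\in\mathbf Q\times\mathcal Z$ with $0<\|v\|\le1$ for which no ball in $C$ meets a ball outside $C$ at any positive time. Then $\lambda(\Gamma)<\infty$, and $S^t\Gamma\subset\Gamma$ for $t\ge0$. We show that $\lambda(\Gamma)=0$.

Let $W$ be the space of those $u\in\mathcal Z$ whose components $u_i$ take one value on $C$ and one value on its complement. Suppose that $u\in W$, and that both $x$ and $x+(0,u)$ lie in $\Gamma$. Along both forward trajectories the two groups of balls evolve independently. Galilean invariance, applied to each group, gives
$$
S^t\big(x+(0,u)\big)=S^tx+(tu,u),\qquad t\ge0.
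$$
Hence $S^t$ maps $\Gamma\cap(\Gamma-(0,u))$ into $\Gamma\cap(\Gamma-(tu,u))$. In terms of the function $\varphi(g)=\lambda(\Gamma\cap(\Gamma-g))$ on $G$, we get
$$
\varphi(0,u)\le\varphi(tu,u).\tag{5.2}
$$

The function $\varphi$ is continuous, because translation is continuous in $L^1(G)$. Fix $a\in W$, put $u=a/t$ in (5.2), and let $t\to\infty$. The result is $\lambda(\Gamma)\le\varphi(a,0)$. In other words, $x+(a,0)\in\Gamma$ for almost every $x\in\Gamma$.

Apply this to a countable dense set of vectors $a\in W$. Since $\mathbf Q$ is closed, we find that $q+W\subset\mathbf Q$ for almost every $(q,v)\in\Gamma$. But no configuration has this property: a suitable translation in $W$ makes the center of a ball in $C$ coincide with the center of a ball outside $C$. Therefore $\lambda(\Gamma)=0$.

Membership in $\Gamma$ does not depend on the speed $\|v\|\in(0,1]$, so $\mu(\Gamma\cap\mathbf M)=0$. By the invariance of $\mu$, almost every $x$ satisfies $S^sx\notin\Gamma$ for all integers $s\ge0$. This is the assertion. □

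Apply Theorem 5.1 to all the finitely many sets $C$. For almost every $x$ the forward collision sequence is then infinite, and each of its tails begins with a connected block. So it has a $(d-1)$-rich initial segment. By Lemma 2.8 and Corollary 4.2, *almost every point is sufficient*.

It remains to convert sufficiency into exponential growth.

**LEMMA 5.3.** *For almost every $x=(q,v)$, every tangent vector $(\delta q_0,0)$ with $0\ne\delta q_0\perp v$ satisfies*
$$
\liminf_{t\to\infty}\frac1t\log\|\delta q_t\|>0.
$$

*Proof.* For a positive integer $s$, let $b_s(x)\in[0,1]$ be the minimum of $1$ and the least eigenvalue of $B_s(x)$ on the orthocomplement of the velocity at time $s$. By Birkhoff's theorem the time average
$$
\bar b_s(x)=\lim_{t\to\infty}\frac1t\int_0^tb_s(S^\tau x)\,d\tau
$$
exists almost everywhere. The integral of $b_s$ over the invariant set $\{\bar b_s=0\}$ equals that of $\bar b_s$, which is zero. Hence $\bar b_s>0$ almost everywhere on $\{b_s>0\}$. By sufficiency, the sets $\{b_s>0\}$ cover almost all of $\mathbf M$. So for almost every $x$ we can fix $s$ with $\bar b_s(x)>0$.

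Let $t>s$, and suppose that neither $t$ nor $t-s$ is a collision time. The operators $B_t(x)$ and $B_s(S^{t-s}x)$ are obtained by the same sequence of rules (2.4), starting from $B_{t-s}(x)\ge0$ and from $0$ respectively. These rules preserve order, so
$$
B_t(x)\ge B_s(S^{t-s}x).
$$
The vector $\delta q_t$ remains orthogonal to the velocity, and its norm is continuous at collisions. Between collisions its derivative is $B_t(x)\delta q_t$. Thus
$$
\frac{d}{dt}\log\|\delta q_t\|=\frac{\langle B_t(x)\delta q_t,\delta q_t\rangle}{\|\delta q_t\|^2}\ge b_s(S^{t-s}x).
$$
Integrating, we see that the lower limit in the lemma is at least $\bar b_s(x)>0$. □

*Proof of the Main Theorem.* At almost every point, Lemma 5.3 provides a $(d-1)$-dimensional space of tangent vectors that meets the sum of the Oseledets subspaces with nonpositive exponents only in zero. Hence at least $d-1$ exponents are positive.

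The involution $(q,v)\mapsto(q,-v)$ preserves $\mu$ and conjugates $S^t$ to $S^{-t}$. So at least $d-1$ exponents are negative almost everywhere. The flow direction has exponent zero, and $\dim\mathbf M=2d-1$. This accounts for all the exponents. □

## 6. Concluding remarks

1. Corollary 4.2 requires $\nu(N-1)-1$ consecutive connected blocks. The corresponding threshold in [S-Sz(1999)] is $3N!/2^{N-1}$ for $N\ge3$. We do not claim that our number is optimal.

2. Equality of the radii and the cubic shape of the torus were not used. Changing them alters only the numbers $\rho_\sigma$ and the positions of the cylinders (2.2). The condition $\nu\ge2$ enters through $\dim\mathcal Z_\sigma\ge2$, which is needed for the second identity in (3.1).

3. The consequences for the ergodic components that are drawn in [S-Sz(1999)] rest on the Main Theorem and on Katok–Strelcyn theory [K-S(1986)], and we have nothing to add to their derivation. The present argument does not prove ergodicity. Lemma 2.8 discards analytic sets that may have codimension one, and the proofs of ergodicity require finer information about such sets; see [Sim(2015)].

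## References

[C-F-S(1982)] I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, *Ergodic Theory*, Springer-Verlag, New York, 1982.

[K-S(1986)] A. Katok and J.-M. Strelcyn, *Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities*, Lecture Notes in Math. **1222**, Springer-Verlag, 1986.

[K-S-Sz(1991)] A. Krámli, N. Simányi and D. Szász, The K-property of three billiard balls, *Ann. of Math.* **133** (1991), 37–72.

[K-S-Sz(1992)] A. Krámli, N. Simányi and D. Szász, The K-property of four billiard balls, *Comm. Math. Phys.* **144** (1992), 107–148.

[M(1957)] F. I. Mautner, Geodesic flows on symmetric Riemann spaces, *Ann. of Math.* **65** (1957), 416–431.

[O(1968)] V. I. Oseledets, A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems, *Trans. Moscow Math. Soc.* **19** (1968), 197–231.

[Sim(1992)] N. Simányi, The K-property of $N$ billiard balls I, II, *Invent. Math.* **108** (1992), 521–548, and **110** (1992), 151–172.

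[Sim(2002)] N. Simányi, The complete hyperbolicity of cylindric billiards, *Ergodic Theory Dynam. Systems* **22** (2002), 281–302; arXiv:math/9906139.

[Sim(2015)] N. Simányi, Further developments of Sinai's ideas: the Boltzmann–Sinai hypothesis, arXiv:1512.08272.

[S-Sz(1999)] N. Simányi and D. Szász, Hard ball systems are completely hyperbolic, *Ann. of Math.* **149** (1999), 35–96.

[S-Sz(2000)] N. Simányi and D. Szász, Non-integrability of cylindric billiards and transitive Lie group actions, *Ergodic Theory Dynam. Systems* **20** (2000), 593–610.

[Sin(1963)] Ya. G. Sinai, On the foundations of the ergodic hypothesis for a dynamical system of statistical mechanics, *Soviet Math. Dokl.* **4** (1963), 1818–1822.

[Sin(1970)] Ya. G. Sinai, Dynamical systems with elastic reflections, *Russian Math. Surveys* **25**:2 (1970), 137–189.

[S-Ch(1987)] Ya. G. Sinai and N. I. Chernov, Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls, *Russian Math. Surveys* **42**:3 (1987), 181–207.

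[W(1985)] M. Wojtkowski, Invariant families of cones and Lyapunov exponents, *Ergodic Theory Dynam. Systems* **5** (1985), 145–161.
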